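\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}
\title{A Second Variation Proof of Hemisphere Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the following
theorem.

\begin{theorem}
\label{main}(Hang and Wang \cite{HW1, HW2}) Let $(M^{n},g)$, $n\geq2$, be a
compact connected Riemannian manifold whose boundary $\Sigma$ is nonempty.
Assume that
\begin{itemize}
\item $\Ric\geq(n-1)g$,
\item the induced metric makes $\Sigma$ isometric to the unit sphere
$\mathbb{S}^{n-1}$,
\item $\Sigma$ is convex, that is, $\Pi\geq0$.
\end{itemize}
Then $M$ is isometric to the unit hemisphere $\mathbb{S}_{+}^{n}$.
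\end{theorem}

Here $\Pi(X,Y)=\langle\nabla_{X}\nu,Y\rangle$ is the second fundamental form
for the outward unit normal $\nu$. We write $d$ for the distance in $M$ and
$d_{\Sigma}$ for the intrinsic distance in $\Sigma$, so that
$d\leq d_{\Sigma}$ on $\Sigma\times\Sigma$. A geodesic of $M$ always means a
curve with zero acceleration.

Theorem \ref{main} was motivated by Min-Oo's conjecture, the analogous
statement for scalar curvature, which was later disproved by Brendle, Marques
and Neves \cite{BMN}. The case $n=2$ goes back to Toponogov \cite{T}. For
extensions to other boundaries see \cite{HW2, L, MW}.

In higher dimensions the proofs known to us follow the analytic method of
\cite{HW1}. One starts from Reilly's eigenvalue estimate and its equality case
\cite{R}, and solves $\Delta u+nu=0$ with a coordinate function of
$\mathbb{S}^{n-1}$ as boundary value. The Bochner formula and the Hopf lemma
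give $D^{2}u=-ug$. One then shows that $\Sigma$ is totally geodesic, selects a
solution with vanishing normal derivative, and recovers the metric from the
Hessian equation.

Our proof involves no partial differential equation. We show that
\emph{antipodal points of $\Sigma$ are at distance $\pi$ in $M$}: a shortcut
would produce a geodesic chord contradicting the second variation formula.
This is done in Section 3. It places us in the equality case of Myers' theorem,
which is settled by the usual volume comparison, recalled in Section 2.

We retain from \cite{HW1} the idea of testing with a coordinate function.
Second variation with free endpoints under a Ricci bound is a classical device,
see Frankel \cite{F} and, for manifolds with boundary, Ge \cite{G}. Combining
it with an extremum of a function of two points is familiar from the work of
Andrews and Clutterbuck \cite{AC}. What appears to be new is the function
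(\ref{E}) and the choice of its parameter in Lemma \ref{exist}.

\section{The maximal diameter case}

We need a standard fact about convex boundaries, which involves no curvature
assumption.

\begin{theorem}
\label{convex}(Bishop \cite{B}; see \cite[Theorem 1.3 and Proposition
3.2]{BCGS}) In a compact connected Riemannian manifold with convex boundary
$\Sigma$, any two points are joined by a minimizing geodesic. A geodesic segment
not contained in $\Sigma$ can meet $\Sigma$ only at its endpoints, and it does
so transversally.
\end{theorem}

(The first assertion is stated in \cite{BCGS} for interior points. Boundary
points are included by taking limits.) As a consequence, Shiohama's proof
\cite{S} of Cheng's maximal diameter theorem \cite{C} applies to such
manifolds. We give the details for completeness.

\begin{theorem}
\label{cheng}Let $(M^{n},g)$ be compact and connected, with $\Ric\geq(n-1)g$
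and convex boundary $\Sigma$. If $d(p,q)=\pi$ for some $p,q\in\Sigma$, then $M$
is isometric to $\mathbb{S}_{+}^{n}$.
\end{theorem}

\begin{proof}
Let $S$ be the open hemisphere of inward unit vectors at $p$. By Theorem
\ref{convex}, each interior point is reached from $p$ by a minimizing geodesic
which starts in a direction $\xi\in S$ and stays in the interior. Its length is
at most $\pi$ by Myers' argument. We may therefore write the volume element in
polar coordinates as $\mu(r,\xi)\sin^{n-1}r\,dr\,d\xi$ on $(0,\pi)\times S$,
where $\mu=0$ once the geodesic has reached $\Sigma$ or has ceased to minimize.
Bishop's inequality \cite[Chapter 7]{P} says that $\mu$ is nonincreasing in
$r$, with $\mu\rightarrow1$ as $r\rightarrow0$. Hence
\[
2\vol B(p,\pi/2)-\vol M=\int_{S}\int_{0}^{\pi/2}
\bigl(\mu(r,\xi)-\mu(\pi-r,\xi)\bigr)\sin^{n-1}r\,dr\,d\xi\geq0.
\]
So $B(p,\pi/2)$ contains at least half of the volume, and likewise
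$B(q,\pi/2)$. These balls are disjoint, so the integral vanishes and
$\mu(\cdot,\xi)\equiv1$ for almost every $\xi$. By continuity, for every
$\xi\in S$ the geodesic minimizes up to time $\pi$ and $\mu(\cdot,\xi)\equiv1$.
The equality case of Bishop's inequality gives
\[
\exp_{p}^{\ast}g=dr^{2}+\sin^{2}r\,g_{S}\quad\text{on }(0,\pi)\times S.
\]
Thus $\exp_{p}$ embeds the open unit $n$-hemisphere isometrically, with dense
image consisting of the interior points at distance less than $\pi$ from $p$.
The slices $\{r\}\times S$ shrink to one point as $r\rightarrow\pi$, so
$q\in\Sigma$ is the only point at distance $\pi$ from $p$. The image is
therefore the whole interior of $M$, and we conclude by taking completions.
\end{proof}

\section{The proof of the rigidity theorem}

Identify $\Sigma$ with $\mathbb{S}^{n-1}\subset\mathbb{R}^{n}$. Let $f$ be the
first coordinate function, and let $p,q\in\Sigma$ be the antipodal points with
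$f(p)=-1$ and $f(q)=1$. Clearly $d(p,q)\leq\pi$, and by Theorem \ref{cheng} we
only have to rule out $d(p,q)<\pi$.

For $0\leq a<1$ put $v_{a}=\arcsin(af)$. Differentiating $\sin v_{a}=af$ and
using $|\nabla_{\Sigma}f|^{2}=1-f^{2}$ and $D_{\Sigma}^{2}f=-fg$, we find on
$\Sigma$
\begin{equation}
|\nabla_{\Sigma}v_{a}|\leq a,\qquad
D_{\Sigma}^{2}v_{a}=-\tan v_{a}\,\left(g-dv_{a}\otimes dv_{a}\right).
\label{v}
\end{equation}
For $x,y\in\Sigma$ define
\begin{equation}
E_{a}(x,y)=d(x,y)+v_{a}(x)-v_{a}(y).
\label{E}
\end{equation}

\begin{lemma}
\label{exist}If $d(p,q)<\pi$, then for some $a\in(0,1)$ the function $E_{a}$
has a local minimum at a point $(x,y)\in\Sigma\times\Sigma$ where
\begin{equation}
0<E_{a}(x,y)<d(x,y)<d_{\Sigma}(x,y).
\label{min}
\end{equation}
\end{lemma}

\begin{proof}
Since $E_{a}(p,q)=d(p,q)-2\arcsin a$, we can fix $b\in(0,1)$ with
$E_{b^{2}}(p,q)<0$. As $\Sigma$ is smooth and compact,
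$d/d_{\Sigma}\rightarrow1$ uniformly as $d\rightarrow0$. So we can fix
$0<\delta<d(p,q)$ such that $d\geq b\,d_{\Sigma}$ whenever $d\leq\delta$. The
function
\[
m(a)=\min\left\{E_{a}(x,y):x,y\in\Sigma,\ d(x,y)\geq\delta\right\}
\]
is continuous, with $m(0)\geq\delta$ and $m(b^{2})<0$. Choose $a\in(0,b^{2})$
with
\[
0<m(a)<(1-b)\delta,
\]
and let $(x,y)$ attain $m(a)$. At this point $d<b\,d_{\Sigma}$, for otherwise
the gradient bound in (\ref{v}) would give
\[
m(a)\geq d-b^{2}d_{\Sigma}\geq(1-b)d\geq(1-b)\delta.
\]
By the choice of $\delta$ it follows that $d(x,y)>\delta$. Hence $(x,y)$ is a
local minimum on $\Sigma\times\Sigma$, and (\ref{min}) holds.
\end{proof}

\begin{lemma}
\label{none}For $a\in(0,1)$, no local minimum of $E_{a}$ satisfies
(\ref{min}).
\end{lemma}

\begin{proof}
Suppose $(x,y)$ is one, and write $v=v_{a}$. Let
$\gamma:[0,\ell]\rightarrow M$ be a minimizing geodesic from $x$ to $y$ with
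unit tangent $T$. Since $\ell<d_{\Sigma}(x,y)$, it is not contained in
$\Sigma$. By Theorem \ref{convex} it meets $\Sigma$ only at its ends, with
$\langle T,\nu\rangle<0$ at $x$ and $\langle T,\nu\rangle>0$ at $y$.

Let $V$ be a vector field along $\gamma$ which is tangent to $\Sigma$ at both
ends, and let $V^{\perp}$ be its component normal to $T$. By transversality,
$V$ comes from a variation $\gamma_{s}$ in $M$ whose endpoints move along
geodesics of $\Sigma$. The function
\[
J(s)=\operatorname{length}(\gamma_{s})+v(\gamma_{s}(0))-v(\gamma_{s}(\ell))
\]
is at least $E_{a}(\gamma_{s}(0),\gamma_{s}(\ell))$, with equality at $s=0$. So
it has a local minimum at $s=0$. As $J'(0)=0$ for every such $V$, we have
$dv(V)=\langle V,T\rangle$ at each end. There (\ref{v}) becomes
\[
D_{\Sigma}^{2}v(V,V)=-\tan v\,|V^{\perp}|^{2}.
\]
The endpoints have acceleration $-\Pi(V,V)\nu$ in $M$, so the second variation
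formula reads
\begin{align*}
0\leq J''(0)={}&\int_{0}^{\ell}\left(|\nabla_{T}V^{\perp}|^{2}
-\langle R(V^{\perp},T)T,V^{\perp}\rangle\right)dt\\
&+\Bigl[\tan v\,|V^{\perp}|^{2}\Bigr]_{0}^{\ell}
-\Bigl[\Pi(V,V)\langle T,\nu\rangle\Bigr]_{0}^{\ell}.
\end{align*}
The last bracket is nonnegative by convexity, and we drop it.

Let $\theta(t)=v(x)+\kappa t$ be the affine function with $\theta(\ell)=v(y)$.
By (\ref{min}),
\[
\kappa=1-E_{a}(x,y)/\ell\in(0,1).
\]
Take parallel orthonormal fields $e_{1},\dots,e_{n-1}$ normal to $\gamma$. By
transversality we can add a multiple of $T$ to $\cos\theta\,e_{i}$ to make it
tangent to $\Sigma$ at both ends. Apply the above inequality to these fields,
sum over $i$, use $\Ric(T,T)\geq n-1$ and divide by $n-1$. The result is
\begin{align*}
0&\leq\int_{0}^{\ell}\left(\kappa^{2}\sin^{2}\theta-\cos^{2}\theta\right)dt
+\Bigl[\sin\theta\cos\theta\Bigr]_{0}^{\ell}\\
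&=\int_{0}^{\ell}\left(\kappa^{2}\sin^{2}\theta-\cos^{2}\theta
+\kappa\cos^{2}\theta-\kappa\sin^{2}\theta\right)dt\\
&=(\kappa-1)\int_{0}^{\ell}\left(\cos^{2}\theta+\kappa\sin^{2}\theta\right)dt<0,
\end{align*}
which is absurd.
\end{proof}

The two lemmas show that $d(p,q)=\pi$. By Theorem \ref{cheng}, $M$ is isometric
to $\mathbb{S}_{+}^{n}$, and Theorem \ref{main} is proved.

\end{document}
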